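\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\cc{\mathbb C}\def\nn{\mathbb N}
\def\CA{\mathcal A}\def\CH{\mathcal H}\def\CX{\mathcal X}\def\FA{\mathfrak A}
\def\ez{\varepsilon}\def\dz{\delta}\def\lz{\lambda}\def\gz{\gamma}\def\ls{\lesssim}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{\bf\Large Wavelet Bases for Subspaces on Spaces of Homogeneous Type:
An Index Characterization and Its Applications
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42C40; Secondary 42B20, 46E36, 46L80, 30L99.\endgraf
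{\it Key words and phrases.} space of homogeneous type, wavelet, molecule, almost diagonal operator,
Calder\'on--Zygmund projection, index.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines which closed subspaces of $L^2(X;\cc^N)$, where $X$ is a space of homogeneous type, have an orthonormal basis of regular wavelets. The orthogonal projection onto such a subspace must be almost diagonal. We prove that a basis then exists if and only if this projection is equivalent to a coordinate projection in the $C^*$-closure of the almost diagonal operators. No reverse doubling is needed for this. Under reverse doubling, the nondegenerate subspaces with almost diagonal projections are completely classified by an index in the $K_0$-group of this closure. Every value of the index occurs, and a wavelet basis exists exactly when it vanishes. On the real line the index is one integer, and the Hardy space and its conjugate account for all obstructions. For pseudodifferential projections on a closed manifold, the only obstruction is the odd $K$-homology class. The new bases also characterize the corresponding subspaces of Besov and Triebel--Lizorkin spaces. The main novelty is an orthonormalization procedure which preserves almost diagonality, although almost diagonal operators are not closed under inversion.
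\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Wavelets have been a principal tool in the theory of function spaces since the 1980s. On $\rr^n$, they turn Besov and Triebel--Lizorkin spaces into sequence spaces, and Calder\'on--Zygmund operators with $T1=T^*1=0$ into almost diagonal matrices; see Meyer and Coifman \cite{mc} and Frazier and Jawerth \cite{fj}.

The natural setting of this theory is a \emph{space of homogeneous type} $(X,d,\mu)$ in the sense of Coifman and Weiss \cite{cw}. Thus $d$ is symmetric, vanishes exactly on the diagonal, and satisfies $d(x,z)\le A_0[d(x,y)+d(y,z)]$, while $\mu$ is a Borel regular measure with
$$0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$$
for all balls. We call $\mu$ \emph{reverse doubling} if, for some $\kappa>0$, we have $\mu(B(x,r))\le C(r/t)^\kappa\mu(B(x,t))$ whenever $0<r\le t<\operatorname{diam}X$. Auscher and Hyt\"onen \cite{ah} constructed an orthonormal basis of regular wavelets on every space of homogeneous type. He, Wang, Yang and Yuan \cite{hwyy} proved that this basis characterizes the Besov and Triebel--Lizorkin spaces on $X$, and developed the accompanying theory of almost diagonal operators and molecules. Their work is our starting point.

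These results concern the whole space $L^2(X)$. Many spaces of analysis, however, are subspaces cut out by a singular integral: holomorphic Hardy spaces, divergence-free fields, the summands of the Hodge decomposition, and spectral subspaces of elliptic operators. For them, the known results point in opposite directions. Battle and Federbush \cite{bf} and Lemari\'e-Rieusset \cite{le92} constructed divergence-free wavelets on Euclidean space; see also \cite{ghl}. In contrast, Auscher \cite{au} proved that no regular wavelet generates an orthonormal basis of the Hardy space $H^2(\rr)$. These works rely on translations, dilations and the Fourier transform, as do the studies of invariant projections in \cite{le94,pr}. None of these tools is available on $X$, or for operators with variable coefficients. This leads to two questions.

\begin{question}\label{q1}
Which closed subspaces of $L^2(X;\cc^N)$ have an orthonormal wavelet basis?
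\end{question}

\begin{question}\label{q2}
What are all the possible obstructions, and can they be computed?
\end{question}

Here a wavelet basis is a basis of molecules, with boundedly many attached to each cube (Definition \ref{d-mol}). If a subspace has an orthonormal one, its orthogonal projection is almost diagonal. We call a subspace with an almost diagonal projection a \emph{Calder\'on--Zygmund subspace}, and write $\FA$ for the closure of the almost diagonal operators in the operator norm. Our answers are as follows.

\begin{enumerate}
\item On every $X$, a Calder\'on--Zygmund subspace has an orthonormal wavelet basis if and only if it has a Riesz wavelet basis, if and only if its projection is equivalent in $\FA$ to a coordinate projection. The wavelets can be given any order smaller than that of the projection (Theorem \ref{t-main}).
\item If $\mu$ is reverse doubling, an index gives a \emph{bijection} from the isomorphism classes of nondegenerate Calder\'on--Zygmund subspaces onto $K_0(\FA)$. Such a subspace has an orthonormal wavelet basis exactly when its index is zero. A stable form of this criterion holds without either hypothesis (Theorem \ref{t-ind}).
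\item On $\rr$, with any doubling measure, the index is the Fredholm index of a single Toeplitz operator. For Lebesgue measure, every nondegenerate Calder\'on--Zygmund subspace is isomorphic, through an almost diagonal unitary, to $L^2$ or to a finite sum of copies of $H^2$ or of $\overline{H^2}$ (Theorem \ref{t-line}).
\item For a pseudodifferential projection on a closed manifold, a wavelet basis exists if and only if its $K$-homology class vanishes (Theorem \ref{t-pdo}). In particular, the summands of the Hodge decomposition always have orthonormal wavelet bases.
\end{enumerate}

The closest earlier work in spirit is that of Ludewig and Thiang \cite{lt}, who showed that the $K$-theory of Roe algebras obstructs localized Wannier bases. That is a necessary condition in a problem with one scale. The substance of the present article is sufficiency in the presence of all scales. The difficulty is that the inverse of an almost diagonal operator need not be almost diagonal, as Lemari\'e and Tchamitchian discovered (see \cite{tc} and \cite[Chapter 8]{mc}). Hence the usual orthonormalization by the inverse square root of a Gram matrix is unavailable. We instead cut the projection at widely separated scales, with bounds independent of their separation. We orthonormalize between consecutive cuts, where a Wiener lemma holds, and are left with an error which is small in the almost diagonal norm itself. The conclusion resembles the Oka principle of Bost \cite{bo}, and the cutting resembles the Mayer--Vietoris arguments of Yu \cite{yu}; we use neither result.

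The article is arranged in the following way. Section \ref{s2} recalls wavelets and relates molecules to matrices. Section \ref{s3} develops a functional calculus at one scale. Sections \ref{s4} and \ref{s5} prove (i) and (ii). Section \ref{s6} contains (iii), (iv), and the application to Besov and Triebel--Lizorkin spaces.

We close with some notation. We write $A\ls B$ if $A\le CB$ with $C$ independent of the main parameters, and $A\sim B$ if $A\ls B\ls A$. Minima and maxima are denoted by $\wedge$ and $\vee$, and $t_+:=t\vee0$. An unadorned $\|\cdot\|$ is the Hilbert space norm or the operator norm, and all projections are orthogonal. For the elementary facts about $K_0$ that we use, see \cite{rll}.

\section{Preliminaries}\label{s2}

In this section, we fix the wavelet system and define molecules and almost diagonal matrices. For $\ez,r\in(0,\infty)$ and $x,y\in X$, let
$$
G_\ez(x,y;r):=\frac1{\mu(B(x,r+d(x,y)))+\mu(B(y,r+d(x,y)))}\left[\frac r{r+d(x,y)}\right]^\ez .
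$$

\begin{lemma}\label{l-G}
Let $0<r\le t<\infty$.
\begin{enumerate}
\item $\int_XG_\ez(x,y;r)\,d\mu(y)\ls1$, and $G_\ez(x,y;r)\sim G_\ez(x',y;r)$ if $d(x,x')\ls r$.
\item $G_\ez(x,y;t)\le(t/r)^\ez G_\ez(x,y;r)$, and the two sides are comparable if $d(x,y)\ge t$.
\item $\int_XG_\ez(x,z;r)G_\ez(z,y;t)\,d\mu(z)\ls G_\ez(x,y;t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from doubling and a decomposition into annuli. In (iii), the second factor is $\ls G_\ez(x,y;t)$ if $d(x,y)\le t$ or $d(z,y)\ge d(x,y)/(2A_0)$. Otherwise $d(x,z)\ge d(x,y)/(2A_0)>t/(2A_0)$, and the first factor has this bound. In each case we integrate the other factor by (i).
\end{proof}

Fix a small $\dz\in(0,1)$. As in \cite{ah,hk}, choose sets $\CX^k\subset\CX^{k+1}$, $k\in\zz$, with $\CX^k$ being $\dz^k$-separated and $2A_0\dz^k$-dense, together with a nested system of dyadic cubes. The cubes of generation $k$ partition $X$ and are centered at the points of $\CX^k$. Each lies between two balls about its center with radii comparable to $\dz^k$.

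Let $\Lambda$ be the set of pairs $\lz=(k,x_\lz)$ with $x_\lz\in\CX^{k+1}\setminus\CX^k$. We call $|\lz|:=k$ the \emph{level} of $\lz$, denote by $Q_\lz$ the cube of generation $k+1$ centered at $x_\lz$, and put $\mu_\lz:=\mu(Q_\lz)$. The cubes of one level are disjoint, so Lemma \ref{l-G} gives, for $r,t\ge\dz^l$,
\begin{equation}\label{e-conv}
\sum_{|\nu|=l}\mu_\nu G_\ez(x,x_\nu;r)\ls1,\qquad
\sum_{|\nu|=l}\mu_\nu G_\ez(x,x_\nu;r)G_\ez(x_\nu,y;t)\ls G_\ez(x,y;r\vee t).
\end{equation}
Let $L^2_0(X):=L^2(X)$ if $\mu(X)=\infty$; otherwise let $L^2_0(X)$ be the subspace of functions with integral zero.

\begin{lemma}[{\cite[Theorem 7.1]{ah}}]\label{l-ah}
There are $\eta\in(0,1)$, $\alpha,\beta>0$, and a real orthonormal basis $\{\psi_\lz\}_{\lz\in\Lambda}$ of $L^2_0(X)$ such that $\int_X\psi_\lz\,d\mu=0$ and, for $k=|\lz|$ and $0<d(x,x')\le\dz^k$,
$$
|\psi_\lz(x)|,\quad \left[\frac{\dz^k}{d(x,x')}\right]^\eta|\psi_\lz(x)-\psi_\lz(x')|
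\ \ls\ \mu_\lz^{-1/2}\exp\{-\beta[\dz^{-k}d(x,x_\lz)]^\alpha\}.
$$
The first bound holds for every $x\in X$.
\end{lemma}

Let $\Lambda_n:=\Lambda\times\{1,\ldots,n\}$; its elements inherit their levels, centers and cubes from $\Lambda$. Applying the basis to each component, we identify $L^2_0(X;\cc^n)$ with $\ell^2(\Lambda_n)$, and operators with matrices. Matrices of different sizes are padded with zeros. The identity of $\ell^2(\Lambda_n)$ is $I_n$, or simply $1$. A \emph{coordinate projection} is the projection $\mathbf 1_\Gamma$ onto $\ell^2(\Gamma)$, where $\Gamma\subset\Lambda_n$ for some $n$.

\begin{definition}\label{d-mol}
Let $\ez\in(0,\eta]$, $\gz\in\Lambda_n$, and $k=|\gz|$. A function $b:X\to\cc^N$ is an \emph{$\ez$-molecule centered at $\gz$} if $\int_Xb\,d\mu=0$ and, whenever $d(x,x')\le\dz^k$,
$$
|b(x)|\le\mu_\gz^{1/2}G_\ez(x,x_\gz;\dz^k),\qquad
|b(x)-b(x')|\le[\dz^{-k}d(x,x')]^\ez\mu_\gz^{1/2}G_\ez(x,x_\gz;\dz^k).
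$$
A family $\{\Psi_\gz\}_{\gz\in\Gamma}$, with $\Gamma\subset\Lambda_n$ for some $n$, is a \emph{wavelet system of order $\ez$} if there is a constant $C$ such that each $\Psi_\gz/C$ is an $\ez$-molecule centered at $\gz$. An \emph{orthonormal} (resp., \emph{Riesz}) \emph{wavelet basis} of a subspace is a wavelet system which is an orthonormal (resp., Riesz) basis of it.
\end{definition}

For example, $\{\psi_\lz\}$ is a wavelet system of every order $\ez\le\eta$, and the $(\ez,\ez)$-molecules of \cite[Definition 5.1]{hwyy} are constant multiples of $\ez$-molecules.

\begin{definition}\label{d-ad}
Let $\ez\in(0,\infty)$ and $h_\ez(m):=\dz^{\ez|m|}(1+|m|)^{-2}$. For indices $\lz,\lz'$ of levels $k,k'$, let
$$
w_\ez(\lz,\lz'):=h_\ez(k-k')(\mu_\lz\mu_{\lz'})^{1/2}G_\ez(x_\lz,x_{\lz'};\dz^{k\wedge k'}).
$$
The class $\CA_\ez$ of \emph{almost diagonal matrices of order $\ez$} consists of all $T$ with
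$$\|T\|_\ez:=\sup_{\lz,\lz'}|T_{\lz\lz'}|/w_\ez(\lz,\lz')<\infty.$$
A closed subspace $\CH\subset L^2_0(X;\cc^N)$ is a \emph{Calder\'on--Zygmund subspace of order $\sigma\in(0,\eta]$} if its projection belongs to $\CA_\sigma$.
\end{definition}

The name comes from the basic estimate in the wavelet proof of the $T(1)$ theorem: an $L^2$-bounded operator $T$ with a standard kernel and $T1=T^*1=0$ belongs to $\CA_\sigma$ for some $\sigma>0$; see \cite[Section 12]{ah} and \cite[Chapter 8]{mc}. We need this fact only for the Hilbert transform and for pseudodifferential operators.

\begin{lemma}\label{l-mol}
Let $\ez\in(0,\eta]$, and let $B$ be the matrix whose columns are the wavelet coefficients of functions $\{b_\gz\}_{\gz\in\Gamma}\subset L^2_0(X;\cc^N)$.
\begin{enumerate}
\item If $\{b_\gz\}$ is a wavelet system of order $\ez$, then $B\in\CA_{\ez'}$ for every $\ez'\in(0,\ez)$.
\item If $B\in\CA_\ez$, then $\{b_\gz\}$ is a wavelet system of order $\ez$.
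\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b,b'$ be $\ez$-molecules centered at $\lz,\lz'$, with levels $k\ge k'$. By cancellation, $\langle b,b'\rangle=\int_X b\cdot\overline{[b'-b'(x_\lz)]}\,d\mu$. Where $d(x,x_\lz)\le\dz^{k'}$, we use the regularity of $b'$ and sum over annuli. Elsewhere $G_\ez(x,x_\lz;\dz^k)\ls\dz^{\ez(k-k')}G_\ez(x,x_\lz;\dz^{k'})$, and we use (i) and (iii) of Lemma \ref{l-G}. This gives
$$
|\langle b,b'\rangle|\ls(1+k-k')\dz^{\ez(k-k')}(\mu_\lz\mu_{\lz'})^{1/2}G_\ez(x_\lz,x_{\lz'};\dz^{k'})\ls w_{\ez'}(\lz,\lz').
$$

(ii) Let $k=|\gz|$ and $b_\gz^l:=\sum_{|\lz|=l}B_{\lz\gz}\psi_\lz$. By \eqref{e-conv} and Lemma \ref{l-G}(ii),
$$
|b^l_\gz(x)|\ls h_\ez(l-k)\mu_\gz^{1/2}G_\ez(x,x_\gz;\dz^{k\wedge l})
\le\frac{\dz^{\ez(l-k)_+}}{(1+|l-k|)^2}\,\mu_\gz^{1/2}G_\ez(x,x_\gz;\dz^k).
$$
If $d(x,x')\le\dz^k$, then $|b_\gz^l(x)-b_\gz^l(x')|$ has the same bound multiplied by $[\dz^{-l}d(x,x')]^\ez$. This follows from the regularity of $\psi_\lz$ if $d(x,x')\le\dz^l$, and from the size bound at both points otherwise. Summing over $l$ gives the two estimates of Definition \ref{d-mol}. The series converges absolutely in $L^1$, so $b_\gz$ has integral zero.
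\end{proof}

Two indices $\lz,\lz'$ of levels $k,k'$ are \emph{$R$-close} if $|k-k'|\le R$ and $d(x_\lz,x_{\lz'})\le\dz^{(k\wedge k')-R}$. By doubling, boundedly many indices are $R$-close to a given one, and $w_\ez$ is bounded below on $R$-close pairs. Two indices $R$-close to a third are $R'$-close, with $R'$ depending only on $R$. A \emph{band matrix} is a matrix with bounded entries which vanish outside the $R$-close pairs, for some $R$. We denote by $\FA$ the closure of the band matrices in the operator norm, and use the same letter for all sizes $n$. For $n=1$, it is the \emph{uniform Roe algebra} of $\Lambda$, and it does not depend on $\mu$. Projections $e,e'$ are \emph{equivalent in $\FA$} if $v^*v=e$ and $vv^*=e'$ for some $v\in\FA$.

\section{Functional calculus of almost diagonal operators at one scale}\label{s3}

In this section, we study matrices concentrated near a level $j\in\zz$. For indices $\lz,\lz'$ of levels $k,k'$, let
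$$
w_{\ez,j}(\lz,\lz'):=h_\ez(k-j)h_\ez(k'-j)(\mu_\lz\mu_{\lz'})^{1/2}G_\ez(x_\lz,x_{\lz'};\dz^{k\wedge k'\wedge j}),
$$
and $\|T\|_{\ez,j}:=\sup|T_{\lz\lz'}|/w_{\ez,j}(\lz,\lz')$. The norms $\|\cdot\|_\ez$ and $\|\cdot\|_{\ez,j}$ are complete, invariant under adjoints, and nondecreasing in $\ez$. They do not increase when entries are deleted. Let $\Pi_j$ be the coordinate projection onto the levels $l\le j$, and $\Theta_{j,R}$ that onto the levels with $|l-j|>R$.

\begin{lemma}\label{l-alg}
Let $0<\ez<\sigma$. The following hold with constants independent of $j$ and $R$.
\begin{enumerate}
\item $\|T\|\ls\|T\|_\ez$ and $\|ST\|_\ez\ls\|S\|_\ez\|T\|_\ez$.
\item $\|ST\|_{\ez,j}+\|TS\|_{\ez,j}\ls\|S\|_\ez\|T\|_{\ez,j}$.
\item $\|\sum_jT_j\|_\ez\ls\sup_j\|T_j\|_{\ez,j}$, with absolute convergence in each entry.
\item $\|[T,\Pi_j]\|_{\ez,j}\ls\|T\|_\sigma$, where $[T,\Pi_j]:=T\Pi_j-\Pi_jT$.
\item $\|T\Theta_{j,R}\|_{\ez,j}+\|\Theta_{j,R}T\|_{\ez,j}\ls\dz^{(\sigma-\ez)R}\|T\|_{\sigma,j}$.
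\item If $T$ vanishes on all $R$-close pairs, then $\|T\|_\ez\le\dz^{(\sigma-\ez)R}\|T\|_\sigma$.
\end{enumerate}
In particular, $\FA$ is the closure of $\CA_\sigma$ for every $\sigma>0$.
\end{lemma}

\begin{proof}
We have $|k-l|+|l-k'|\ge|k-k'|+(k\wedge k'-l)_+$, and the convolution of $(1+|\cdot|)^{-2}$ with itself is $\ls(1+|\cdot|)^{-2}$. Hence
\begin{equation}\label{e-h}
\sum_{l\in\zz}h_\ez(k-l)h_\ez(l-k')\dz^{-\ez(k\wedge k'-l)_+}\ls h_\ez(k-k').
\end{equation}
Also, by Lemma \ref{l-G}(ii), for all $m,l\in\zz$,
\begin{equation}\label{e-up}
G_\ez(x,y;\dz^{m\wedge l})\le\dz^{-\ez(m-l)_+}G_\ez(x,y;\dz^m).
\end{equation}

The first estimate in (i) is the Schur test with weight $\mu_\lz^{1/2}$, by \eqref{e-conv}. For the second, we sum over the intermediate indices of level $l$ by \eqref{e-conv}, apply \eqref{e-up} with $m=k\wedge k'$, and sum over $l$ by \eqref{e-h}. For (ii), we do the same with $m=k\wedge k'\wedge j\le k\wedge j$, using \eqref{e-h} with $j$ in place of $k'$. The estimate for $TS$ follows by taking adjoints. Next, \eqref{e-up} and \eqref{e-h}, with $l=j$, give $\sum_jw_{\ez,j}\ls w_\ez$, which is (iii).

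The nonzero entries of $[T,\Pi_j]$ have $j$ between $k$ and $k'$. Then $k\wedge k'\wedge j=k\wedge k'$ and $h_\sigma(k-k')\ls h_\ez(k-j)h_\ez(k'-j)$, which proves (iv). Parts (v) and (vi) follow by comparing the weights. The last assertion follows from (i) and (vi), since band matrices belong to $\CA_\sigma$.
\end{proof}

By doubling, there is a constant $C_1>0$ such that
\begin{equation}\label{e-low}
w_{\ez,j}(\lz,\lz')\gtrsim\dz^{C_1R}\quad\text{if }|k-j|\vee|k'-j|\le R\text{ and }d(x_\lz,x_{\lz'})\le\dz^{j-2R}.
\end{equation}
In particular, $\|1-\Theta_{j,R}\|_{\ez,j}\ls\dz^{-C_1R}$.

The next result is a Wiener lemma of the type proved by Jaffard \cite{ja} and Sun \cite{su}. Its final iteration goes back to Brandenburg \cite{br}.

\begin{lemma}\label{l-wiener}
If $\|K\|\le1/2$ and $\|K\|_{\ez,j}\le B$, then $\sum_{m\ge1}\|K^m\|_{\ez,j}\le C_{(B)}$, where $C_{(B)}$ is independent of $K$ and $j$.
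\end{lemma}

\begin{proof}
We claim that there are $\theta\in(0,1)$ and $C_2\ge1$ such that
\begin{equation}\label{e-four}
\|K\|\le\rho\le B\ \text{ and }\ \|K\|_{\ez,j}\le B\quad\Longrightarrow\quad\|K^4\|_{\ez,j}\le C_2B^{4-\theta}\rho^\theta.
\end{equation}
Let $R\ge0$ be an integer, $\Theta:=\Theta_{j,R}$, and $t:=\dz^{j-2R}$. Write $(1-\Theta)K(1-\Theta)=K_1+K_2$, where $K_1$ keeps the entries with $d(x_\lz,x_{\lz'})\le t$. Let $K_3:=\Theta K+(1-\Theta)K\Theta$. Then $K=K_1+K_2+K_3$ and $\|K_i\|_{\ez,j}\le B$. By \eqref{e-low}, $\|K_1\|_{\ez,j}\ls\dz^{-C_1R}\rho$. By \eqref{e-conv} and \eqref{e-up}, for any $S$ and $T$,
\begin{equation}\label{e-mid}
\|S\Theta T\|_{\ez,j}\ls\|S\|_{\ez,j}\|T\|_{\ez,j}\sum_{|l-j|>R}h_\ez(l-j)^2\dz^{-\ez|l-j|}
\ls\dz^{\ez R}\|S\|_{\ez,j}\|T\|_{\ez,j}.
\end{equation}

Consider now the contribution of an intermediate level $l$ to $(K_2^2)_{\lz\lz'}$. The radii $r:=\dz^{k\wedge l\wedge j}$ and $r':=\dz^{l\wedge k'\wedge j}$ are at most $\dz^Rt$, and both distances involved exceed $t$. By Lemma \ref{l-G}(ii) and \eqref{e-conv}, the sum over the indices of level $l$ is therefore controlled by
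$$
(rr'/t^2)^\ez G_\ez(x_\lz,x_{\lz'};t)\le\dz^{\ez R}G_\ez(x_\lz,x_{\lz'};r\vee r').
$$
This improves \eqref{e-conv} by the factor $\dz^{\ez R}$. Summing over $l$ gives $\|K_2^2\|_{\ez,j}\ls\dz^{\ez R}B^2$.

Expand the two middle factors of $K^4$. Every term contains $K_1$, or contains $\Theta$ between two factors, or equals $KK_2^2K$. Thus, by \eqref{e-mid} and Lemma \ref{l-alg},
$$\|K^4\|_{\ez,j}\ls B^3(\dz^{-C_1R}\rho+\dz^{\ez R}B).$$
Choosing $R$ with $\dz^{(C_1+\ez)R}\sim\rho/B$ proves \eqref{e-four}.

Under the hypotheses of the lemma, let $b_m:=1\vee(2^{4^m}\|K^{4^m}\|_{\ez,j})$. By \eqref{e-four}, $C_2b_{m+1}\le(C_2b_m)^{4-\theta}$. Hence
$$\|K^{4^m}\|_{\ez,j}\le2^{-4^m}(C_2b_0)^{(4-\theta)^m},$$
which tends to zero at a rate depending only on $B$. Since $\|\cdot\|_{\ez,j}$ is submultiplicative up to a constant, the lemma follows.
\end{proof}

We apply this lemma to the series $(1-z)^{-1/2}=1+\sum_{m\ge1}c_mz^m$, in which $0<c_m\le1$. Let $\chi:=\mathbf 1_{(1/2,\infty)}$. If $T=T^*$ and $\|T-T^2\|\le1/8$, the identity $(2T-1)^2=1-4(T-T^2)$ gives
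\begin{equation}\label{e-chi}
\chi(T)=T+\Big(T-\frac12\Big)\sum_{m\ge1}c_m[4(T-T^2)]^m .
\end{equation}
If $T=T^*$ is within distance $t<1/2$ of a projection $e$, its spectrum is within $t$ of $\{0,1\}$. Hence $\|T-T^2\|\le t(1+t)$ and $\|\chi(T)-e\|\le2t$.

\section{Characterization of subspaces with orthonormal wavelet bases}\label{s4}

In this section, we answer Question \ref{q1}. If a closed subspace has an orthonormal wavelet basis with coefficient matrix $V$, its projection is $VV^*$. By Lemmas \ref{l-mol} and \ref{l-alg}, it is then a Calder\'on--Zygmund subspace. So nothing is lost by considering only these subspaces.

\begin{theorem}\label{t-main}
Let $X$ be any space of homogeneous type, $\CH$ a Calder\'on--Zygmund subspace of order $\sigma$ with projection $P$, and $\ez\in(0,\sigma)$. The following statements are equivalent.
\begin{enumerate}
\item $\CH$ has an orthonormal wavelet basis of order $\ez$.
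\item $\CH$ has a Riesz wavelet basis of some positive order.
\item $P$ is equivalent in $\FA$ to a coordinate projection.
\end{enumerate}
\end{theorem}

The theorem rests on the following proposition, in which $\sigma$ may be arbitrarily large.

\begin{proposition}\label{p-oka}
Let $0<\ez<\sigma<\infty$. If a projection $P\in\CA_\sigma$ is equivalent in $\FA$ to a coordinate projection $D$, then there is a $V\in\CA_\ez$ with $V^*V=D$ and $VV^*=P$.
\end{proposition}

\begin{proof}
Fix $\ez_1\in(\ez,\sigma)$, and put $c:=(\ez_1-\ez)/2$ and $\tau:=10^{-3}$. Let $v\in\FA$ satisfy $v^*v=D$ and $vv^*=P$. Choose a band matrix $a_0$ with $\|a_0-v\|<\tau$, and let $a:=Pa_0D$. Then $a\in\CA_\sigma$ and $\|a-v\|<\tau$. Implicit constants may depend on $a$ and $P$, but not on the levels or on the integer $L$ chosen below.

\smallskip
\emph{Step 1) Cutting $P$ at a level $j$.} Since $D$ commutes with $\Pi_j$, the operator
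$$e_j:=v\Pi_jv^*=P\Pi_jP+P[v,\Pi_j]v^*$$
is a projection. With $\operatorname{Re}T:=(T+T^*)/2$, define
$$T_j:=P\Pi_jP+\operatorname{Re}(P[a,\Pi_j]a^*).$$
Then $T_j=T_j^*=PT_jP$ and $\|T_j-e_j\|\le5\tau$. By Lemma \ref{l-alg}, $\|T_j-P\Pi_jP\|_{\ez_1,j}\ls1$. Moreover,
$$P\Pi_jP-(P\Pi_jP)^2=[P,\Pi_j](1-P)\Pi_jP,$$
so $\|T_j-T_j^2\|_{\ez_1,j}\ls1$. By \eqref{e-chi} and Lemma \ref{l-wiener}, the projection $E_j:=\chi(T_j)$ satisfies
\begin{equation}\label{e-E}
E_j\le P,\qquad\|E_j-e_j\|\le10\tau,\qquad\|E_j-P\Pi_jP\|_{\ez_1,j}\ls1 .
\end{equation}
In particular, $\|E_j\|_\ez\ls1$. Entrywise, $E_j\to P$ as $j\to\infty$ and $E_j\to0$ as $j\to-\infty$. By \eqref{e-E} and Lemma \ref{l-alg}(iv),
\begin{equation}\label{e-side}
\|E_j(1-\Pi_j)\|_{\ez_1,j}+\|\Pi_j(P-E_j)\|_{\ez_1,j}\ls1 .
\end{equation}

\emph{Step 2) Distant cuts are almost nested.} For $s\le t$, let $\Delta_{s,t}:=E_s(P-E_t)$, so that $\Delta_{s,s}=0$. With $m:=\lfloor(s+t)/2\rfloor$, write
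$$
\Delta_{s,t}=[E_s(1-\Pi_m)](P-E_t)+E_s[\Pi_m(P-E_t)]=:\Delta'_{s,t}+\Delta''_{s,t}.
$$
We have $E_s(1-\Pi_m)=E_s(1-\Pi_s)(1-\Pi_m)$ and $\Pi_m(P-E_t)=\Pi_m\Pi_t(P-E_t)$. Thus \eqref{e-side} and parts (v) and (ii) of Lemma \ref{l-alg} give
\begin{equation}\label{e-nest}
\|\Delta'_{s,t}\|_{\ez,s}+\|\Delta''_{s,t}\|_{\ez,t}\ls\dz^{c(t-s)} .
\end{equation}

\emph{Step 3) An approximate decomposition of $P$.} Let $L$ be a large integer. From now on, $i$ and $j$ range over $L\zz$. Put
$$F_j:=E_{j+L}-E_j,\qquad D_j:=D(\Pi_{j+L}-\Pi_j).$$
Then $\|F_j\|_\ez\ls1$, the sum $\sum_jF_j$ equals $P$ entrywise, and
$$Z_j:=F_j-F_j^2=-\Delta_{j,j+L}-\Delta_{j,j+L}^* .$$
By \eqref{e-nest}, $\|Z_j\|_\ez\ls\dz^{cL}$. For large $L$, the series \eqref{e-chi} for $F_j$ therefore converges geometrically in $\CA_\ez$. The projection $P_j:=\chi(F_j)\le P$ thus has the form $P_j=F_j+Y_jZ_j$ with $\|Y_j\|_\ez\ls1$.

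By \eqref{e-nest}, $Y_jZ_j$ is the sum of a matrix of size $\ls\dz^{cL}$ in $\|\cdot\|_{\ez,j}$ and a matrix of this size in $\|\cdot\|_{\ez,j+L}$. Applying Lemma \ref{l-alg}(iii) to both families, we find that $S:=\sum_jP_j$ satisfies
\begin{equation}\label{e-S}
\|S-P\|_\ez\ls\dz^{cL}.
\end{equation}

For $i<j$, we have
$$F_iF_j=\Delta_{i+L,j}+\Delta_{i,j+L}-\Delta_{i+L,j+L}-\Delta_{i,j}.$$
In each nonzero term, the two subscripts differ by at least $(j-i)/2$. Also $P_j=F_jg(F_j)$, where $g(t):=\chi(t)/t$ is bounded by $2$. Hence
\begin{equation}\label{e-orth}
\|P_iP_j\|\le4\|F_iF_j\|\ls\dz^{c|i-j|/2}\qquad(i\ne j).
\end{equation}
None of these constants depends on $L$. By \eqref{e-S} and \eqref{e-orth}, we can now \emph{fix} $L$ so large that
\begin{equation}\label{e-L}
\sup_j\|P_j-F_j\|\le\tau,\qquad\sup_i\sum_{j\ne i}\|P_iP_j\|\le\frac12,\qquad\sum_{m\ge1}\|(P-S)^m\|_\ez<\infty .
\end{equation}

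\emph{Step 4) An orthonormal basis for each $P_j$.} By \eqref{e-E} and \eqref{e-L}, $\|P_j-vD_jv^*\|\le21\tau$. Let $b_j:=P_jaD_j$ and $K_j:=D_j-b_j^*b_j$. Then $\|b_j-vD_j\|\le22\tau$ and $\|K_j\|\le45\tau$. By \eqref{e-low} and Lemma \ref{l-alg}(ii), the $\|\cdot\|_{\ez,j}$ norms of $D_j$, $b_j$ and $K_j$ are bounded by a constant which depends on $L$ but not on $j$. By Lemma \ref{l-wiener}, the same is true of
$$u_j:=b_j(1-K_j)^{-1/2}.$$
We have $u_j=P_ju_jD_j$, $u_j^*u_j=D_j$, and $\|u_j-vD_j\|\le50\tau$. Thus $u_ju_j^*$ is a subprojection of $P_j$ at distance at most $121\tau<1$ from it. Hence $u_ju_j^*=P_j$.

\smallskip
\emph{Step 5) The final correction.} By Lemma \ref{l-alg}(iii), $U:=\sum_ju_j$ belongs to $\CA_\ez$. It satisfies $U=UD$ and $UU^*=S$. With respect to the projections $D_j$, the diagonal blocks of $U^*U$ are the $D_j$, and the other blocks $u_i^*u_j$ have norms at most $\|P_iP_j\|$. So \eqref{e-L} gives $\|U^*U-D\|\le1/2$, and $\ker U=\ker D$.

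By the last condition in \eqref{e-L},
$$V:=(1-P+S)^{-1/2}U\in\CA_\ez .$$
Since $S=PSP$, we have $VV^*=(1-P+S)^{-1}S=P$. Thus $V$ is a partial isometry with $\ker V=\ker D$, and therefore $V^*V=D$. The proof of Proposition \ref{p-oka} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Clearly (i) implies (ii). Suppose that (ii) holds, with a basis indexed by $\Gamma$ and coefficient matrix $B$. Then $B\in\FA$ by Lemma \ref{l-mol}(i), and $B^*B$ is invertible in the $C^*$-algebra $\mathbf 1_\Gamma\FA\mathbf 1_\Gamma$. So $v:=B(B^*B)^{-1/2}\in\FA$ satisfies $v^*v=\mathbf 1_\Gamma$ and $vv^*=P$, which is (iii).

Suppose that (iii) holds with $D=\mathbf 1_\Gamma$, and take $V$ from Proposition \ref{p-oka}. Its columns indexed by $\Gamma$ form an orthonormal basis of $\CH$. By Lemma \ref{l-mol}(ii), they form a wavelet system of order $\ez$. This gives (i).
\end{proof}

\begin{remark}
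The bounds in Step 4 deteriorate as $L$ grows, so we have no smallness of $U^*U-D$ in $\CA_\ez$. The argument works because $UU^*=\sum_jP_j$ does not depend on Step 4 at all.
\end{remark}

\section{Index classification of Calder\'on--Zygmund subspaces}\label{s5}

In this section, we determine all obstructions. Recall that $K_0(\FA)$ consists of the differences of classes $[e]$ of projections, with direct sum as addition. We have $[e]=[e']$ exactly when $e\oplus I_m$ and $e'\oplus I_m$ are equivalent in $\FA$ for some $m$.

\begin{definition}
Let $\mathbb K(X)$ be the quotient of $K_0(\FA)$ by the subgroup generated by the coordinate projections. Let $\CH$ be a Calder\'on--Zygmund subspace with projection $P$. Its \emph{index} $\Ind\CH$ is the image of $[P]$ in $\mathbb K(X)$. We call $\CH$, or $P$, \emph{nondegenerate} if there are $c_0,R_0>0$ such that every $\lz\in\Lambda$ is $R_0$-close to some $\gz\in\Lambda_N$ with $\|P\psi_\gz\|\ge c_0$.
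\end{definition}

Nondegeneracy says that $\CH$ is present at all locations and scales. It always holds for $\CH\oplus L^2_0(X)$.

\begin{theorem}\label{t-ind}
Let $\CH$ and $\CH'$ be Calder\'on--Zygmund subspaces of order $\sigma$, and let $\ez\in(0,\sigma)$.
\begin{enumerate}
\item $\Ind\CH=0$ if and only if, for some $m$, the space $\CH\oplus L^2_0(X;\cc^m)$ has an orthonormal wavelet basis of order $\ez$.
\item Every element of $\mathbb K(X)$ is the index of a nondegenerate Calder\'on--Zygmund subspace of order $\eta$.
\item Suppose that $\mu$ is reverse doubling. Then $\mathbb K(X)=K_0(\FA)$. If $\CH$ and $\CH'$ are nondegenerate, then $\Ind\CH=\Ind\CH'$ if and only if some partial isometry in $\CA_\ez$ has initial space $\CH'$ and range $\CH$. In particular, a nondegenerate $\CH$ has an orthonormal wavelet basis if and only if $\Ind\CH=0$. In that case it has one of order $\ez$ indexed by $\Lambda$.
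\end{enumerate}
\end{theorem}

We need two lemmas. For projections $P,P'\in\CA_\ez$, write $P\approx P'$ if they are equivalent through a partial isometry in $\CA_\ez$. This is an equivalence relation compatible with direct sums. The first lemma adapts to $\CA_\ez$ the paradoxical decompositions of \cite{bw,lw} and the absorption argument of Cuntz \cite{cu}.

\begin{lemma}\label{l-abs}
Suppose that $\mu$ is reverse doubling, $P\in\CA_\sigma$ is a nondegenerate projection, and $\ez<\sigma$. Then $P\oplus D\approx P$ for every coordinate projection $D$.
\end{lemma}

\begin{proof}
Let $R$ be large. Choose a maximal subset $E$ of $\{\gz\in\Lambda_N:\|P\psi_\gz\|\ge c_0\}$ in which no two distinct indices are $R$-close. The diagonal part $A$ of $\mathbf 1_EP\mathbf 1_E$ has entries in $[c_0^2,1]$ on $E$. Let $B:=P\mathbf 1_EA^{-1/2}$. By Lemma \ref{l-alg}(vi), $\|B^*B-\mathbf 1_E\|_\ez\ls\dz^{(\sigma-\ez)R}$. For large $R$, the binomial series gives $B(B^*B)^{-1/2}\in\CA_\ez$. So $\mathbf 1_E\approx P_1$ for a projection $P_1\le P$. Since $P\approx(P-P_1)\oplus P_1$, it suffices to prove that $\mathbf 1_E\oplus D\approx\mathbf 1_E$.

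Call a map between index sets \emph{bounded} if, for some $R'$, every index is $R'$-close to its image. By nondegeneracy and maximality, there is a bounded map $\varphi:\Lambda\to E$. It is at most $n_0$-to-one for some $n_0$.

Let $L\in\nn$. By reverse doubling, $Q_\lz$ contains $\gtrsim\dz^{-\kappa L}$ cubes of generation $|\lz|+1+L$. Their centers, except $x_\lz$, are points $x_\nu$ with $|\lz|<|\nu|\le|\lz|+L$. Let $\mathcal N(\lz)$ be the set of these $\nu$. Each $\nu$ belongs to at most $L$ such sets. Given $n$, we may therefore fix $L$ so that
$$\#\varphi\Big(\bigcup_{\lz\in F}\mathcal N(\lz)\Big)\ge n\,\#F\quad\text{for every finite }F\subset\Lambda.$$
Hall's marriage theorem for families of finite sets gives a bounded injection $\Lambda_n\to E$.

Write $D=\mathbf 1_\Gamma$. We now have bounded injections in both directions between $E$ and the disjoint union $E\sqcup\Gamma$. The Schr\"oder--Bernstein construction yields a bounded bijection between them. Its matrix is a band partial isometry, which gives $\mathbf 1_E\oplus D\approx\mathbf 1_E$.
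\end{proof}

The second lemma realizes every class. Its last step is the Toeplitz construction in Atiyah's proof of Bott periodicity \cite{at}.

\begin{lemma}\label{l-real}
For every projection $e\in\FA$, there is a projection $P\in\CA_\eta$ which is equivalent in $\FA$ to $(1-e)\oplus I_m$ for some $m$.
\end{lemma}

\begin{proof}
We first note a consequence of Lemma \ref{l-wiener}. Suppose that $K\in\CA_\eta$ and $\|K\|\le1/2$, and that $K$ is block diagonal for a partition of the levels into intervals of bounded length. Then any power series in $K$ with bounded coefficients belongs to $\CA_\eta$. Indeed, by \eqref{e-low}, Lemma \ref{l-wiener} applies uniformly to the blocks, and we sum by Lemma \ref{l-alg}(iii).

\smallskip
\emph{Step 1) A closed loop of almost diagonal unitaries.} Let $\tau>0$ be small; the constants in $O(\tau)$ are absolute. Choose a self-adjoint band matrix $a$ with $\|a-e\|<\tau$, supported on the $R$-close pairs, where $R\in\nn$. Let $f$ be the coordinate projection onto the levels in $\bigcup_{m\in\zz}(4mR,4mR+2R]$. Then $B_1:=afa$ and $B_2:=a(1-f)a$ are block diagonal for the respective partitions
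$$\mathcal I_1:=\{(4mR-R,4mR+3R]\}_{m\in\zz},\qquad\mathcal I_2:=\{(4mR+R,4mR+5R]\}_{m\in\zz}.$$
Since $efe$ and $e(1-f)e$ commute and add up to $e$, we have, for $t\in[0,1]$,
$$\|\exp(2\pi itB_1)\exp(2\pi itB_2)-\exp(2\pi ite)\|=O(\tau).$$
So the unitaries $U_l:=\exp(2\pi iB_l)\in\CA_\eta$ satisfy $\|U_1-U_2^*\|=O(\tau)$.

Let $Y$ be the block diagonal part of $U_1$ for $\mathcal I_2$. Taking this part is a contraction and fixes $U_2^*$, so $\|Y-U_2^*\|=O(\tau)$. The unitary $U_0:=Y(Y^*Y)^{-1/2}$ is block diagonal for both partitions, and is within $O(\tau)$ of $U_1$ and of $U_2^*$. By the opening observation, $U_0$ belongs to $\CA_\eta$, and so do the self-adjoint operators
$$A_1:=-i\log(U_1^*U_0),\qquad A_2:=-i\log(U_0^*U_2^*),$$
whose operator norms are $O(\tau)$. Hence
$$W(t):=\exp(2\pi itB_1)\exp(itA_1)\exp(itA_2)\exp(2\pi itB_2),\qquad t\in[0,1],$$
is a smooth path of unitaries in $\CA_\eta$. It satisfies $W(0)=W(1)=1$ and $\|W(t)-\exp(2\pi ite)\|=O(\tau)$. Two integrations by parts show that its Fourier coefficients satisfy $\|\widehat W(m)\|_\eta\ls(1+|m|)^{-2}$.

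\smallskip
\emph{Step 2) From the loop to a projection.} Suppose that $e$ acts on $\ell^2(\Lambda_n)$. On $\ell^2(\zz;\ell^2(\Lambda_n))$, let $\mathbf W$ be the unitary with blocks $\widehat W(m-m')$. Let $J_+$ and $J_L$ be the projections onto the coordinates $m\ge0$ and $|m|\le L$, respectively. Put $\mathbf Q:=\mathbf WJ_+\mathbf W^*$ and $T:=J_L\mathbf QJ_L$.

The norm $\|\mathbf S\|_\sharp:=\sup_m\sum_{m'}\|\mathbf S_{mm'}\|_\eta$ is submultiplicative up to a constant, and is finite for $\mathbf W$ and $\mathbf W^*$. Row $m$ of $[\mathbf W,J_+]$ involves only the coefficients $\widehat W(l)$ with $|l|\ge|m|$. Since $\mathbf Q=J_++[\mathbf W,J_+]\mathbf W^*$ is a projection,
$$T-T^2=J_L\mathbf Q(1-J_L)[\mathbf W,J_+]\mathbf W^*J_L .$$
Thus $\|T-T^2\|_\sharp\ls1/L$. For large $L$, \eqref{e-chi} shows that $P:=\chi(T)$ is a finite matrix over $\CA_\eta$.

If $W(t)$ is replaced by $\exp(2\pi ite)$, then $\mathbf W$ becomes the shift on the range of $e$ and the identity on its complement. Then $T$ becomes the projection $0\oplus(1-e)\oplus I_{nL}$. So $P$ is within $O(\tau)$ of this projection. Projections in a $C^*$-algebra at distance less than $1$ are equivalent, and the lemma follows for small $\tau$.
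\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ind}]
Let $P$ and $P'$ be the projections onto $\CH$ and $\CH'$.

(i) If $\Ind\CH=0$, then $[P]=[D_1]-[D_2]$ with coordinate projections $D_1$ and $D_2\le I_n$. Hence, for some $m$, the projection $P\oplus I_{n+m}$ is equivalent in $\FA$ to $D_1\oplus(I_n-D_2)\oplus I_m$. Theorem \ref{t-main} gives the basis. It also gives the converse.

(ii) Since $[e]+[1-e]=0$ in $\mathbb K(X)$, every element of this group is the image of some $[1-e]$. Apply Lemma \ref{l-real} and add a copy of $L^2_0(X)$.

(iii) Lemma \ref{l-abs}, applied to $I_1$, gives $[D]=0$ for all coordinate projections. So $\mathbb K(X)=K_0(\FA)$. If $P\approx P'$, the indices agree.

Conversely, let $[P]=[P']$, with $P'\le I_N$. Then $[P\oplus(I_N-P')]=[I_N]$. By Proposition \ref{p-oka}, $P\oplus(I_N-P')\oplus I_m\approx I_{N+m}$ for some $m$. Using Lemma \ref{l-abs} at both ends, we obtain
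$$P\approx P\oplus I_{N+m}\approx P\oplus(I_N-P')\oplus P'\oplus I_m\approx P'\oplus I_{N+m}\approx P'.$$
The last assertions follow by taking $P'=I_1$ and using Lemma \ref{l-mol}(ii) and Theorem \ref{t-main}. The proof of Theorem \ref{t-ind} is complete.
\end{proof}

\begin{remark}
The index is additive. Hence, under reverse doubling, every orthonormal wavelet system with a nondegenerate orthogonal complement can be completed to an orthonormal wavelet basis of $L^2_0(X;\cc^N)$.
\end{remark}

\section{Applications}\label{s6}

In this section, we compute the obstruction in two settings, and then return to Besov and Triebel--Lizorkin spaces. For $g\in C_0(X)$, let $M_g$ denote multiplication by $g$. Let $\widetilde g$ be the diagonal matrix with entry $g(x_\lz)$ if $|\lz|\ge0$, and $0$ otherwise.

\begin{lemma}\label{l-cpt}
Let $X$ be $\rr$ with a doubling measure, or a closed Riemannian manifold. If $g\in C_0(X)$ and $T\in\FA$, then $M_g-\widetilde g:L_0^2(X)\to L^2(X)$ and $[T,\widetilde g]$ are compact.
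\end{lemma}

\begin{proof}
By approximation, we may assume that $g$ is Lipschitz with compact support and that $T$ is a band matrix. Then $[T,\widetilde g]$ is a band matrix whose entries tend to zero at infinity, so it is compact.

For $|\lz|=k\ge0$, Lemma \ref{l-ah} gives $|(M_g-\widetilde g)\psi_\lz|\ls\dz^k\mu_\lz^{1/2}G_1(\cdot,x_\lz;\dz^k)$. The Schur test on each level yields $\|(M_g-\widetilde g)(1-\Pi_j)\|\ls\dz^j$ for $j\ge0$. On the other hand, $\widetilde g\,\Pi_j$ has finite rank. Also $M_g\Pi_j$ is of finite rank on a closed manifold. On $\rr$ it is a Hilbert--Schmidt operator, because $\mu$ is reverse doubling and hence
$$\sum_{|\lz|\le j}\|g\psi_\lz\|^2\ls\sum_{k\le j}\int_\rr\frac{|g(x)|^2}{\mu(B(x,\dz^k))}\,d\mu(x)<\infty .$$
Letting $j\to\infty$ proves the lemma.
\end{proof}

\subsection{Calder\'on--Zygmund subspaces on the real line}

Let $u(x):=(x-i)/(x+i)$, and let $H^2$ be the Hardy space of the upper half-plane.

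\begin{theorem}\label{t-line}
Let $\mu$ be a doubling measure on $\rr$, and $\CH\subset L^2(\rr,\mu;\cc^N)$ a nondegenerate Calder\'on--Zygmund subspace with projection $P$. Then $PM_u:\CH\to\CH$ is a Fredholm operator. Denote its index by $n(\CH)$.
\begin{enumerate}
\item $\CH$ has an orthonormal wavelet basis if and only if $n(\CH)=0$. This holds whenever $\CH$ is invariant under complex conjugation.
\item If $\mu$ is Lebesgue measure and $n=n(\CH)$, then an almost diagonal partial isometry maps $\CH$ unitarily onto $L^2(\rr)$ if $n=0$, onto $(H^2)^{|n|}$ if $n<0$, and onto $(\overline{H^2})^{n}$ if $n>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\lz\mapsto x_\lz+i\dz^{|\lz|}$ identifies $\Lambda$ with a uniformly discrete, coarsely dense subset of the hyperbolic plane. Being $R$-close corresponds to having bounded hyperbolic distance. So $\Lambda$ is coarsely equivalent to the fundamental group of a closed orientable surface of genus two. The uniform Roe algebra of this group has $K_0\cong\zz$, by \cite[Corollary 5.7 and the example following it]{bdgw}. Coarsely equivalent uniformly discrete spaces of bounded geometry have Morita equivalent uniform Roe algebras \cite[Theorem 4]{bnw}. Hence $K_0(\FA)\cong\zz$.

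Let $g:=u-1\in C_0(\rr)$. By Lemma \ref{l-cpt}, the diagonal unitary $U:=1+\widetilde g$ commutes with $\FA$ modulo compact operators. So, for each projection $e\in\FA$, the operator $eUe$ is Fredholm on the range of $e$. Its index is additive and invariant under equivalence. We obtain a homomorphism $\iota:K_0(\FA)\to\zz$, which does not depend on $\mu$. Since $M_u-U$ is compact, $\iota[P]=n(\CH)$.

For Lebesgue measure, $H^2$ is a Calder\'on--Zygmund subspace, and $uH^2$ has codimension one in it. So $n(H^2)=-1$ and $n(\overline{H^2})=1$. Thus $\iota$ maps $\zz$ onto $\zz$, and is therefore injective.

Now Theorem \ref{t-ind}(iii) gives the criterion in (i). If $\CH$ is invariant under conjugation, then conjugation carries $PM_uP$ to its adjoint, so $n(\CH)=-n(\CH)=0$. Finally, each real $\psi_\lz$ has components of equal norm in $H^2$ and $\overline{H^2}$. These spaces are therefore nondegenerate, and (ii) also follows from Theorem \ref{t-ind}(iii).
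\end{proof}

\begin{remark}
The plane is very different. For $X=\rr^2$, the set $\Lambda$ is coarsely equivalent to the fundamental group $G$ of a closed orientable hyperbolic $3$-manifold. By \cite[Corollary 5.7]{bdgw} and Poincar\'e duality,
$$K_0(\FA)\cong H_2(G;\ell^\infty(G,\zz))\cong H^1(G;\ell^\infty(G,\zz)).$$
This is the uncountable group of integer-valued Lipschitz functions on $G$ modulo bounded ones. By Theorem \ref{t-ind}, there are uncountably many classes of nondegenerate Calder\'on--Zygmund subspaces on $\rr^2$, and exactly one class admits wavelet bases.
\end{remark}

\subsection{Pseudodifferential subspaces on closed manifolds}

Let $X$ be a closed connected Riemannian manifold of dimension at least two, and $\pi:S^*X\to X$ its cosphere bundle. Let $P$ be a classical pseudodifferential projection of order zero and infinite rank on $L^2(X;\cc^N)$. The range of its principal symbol is a vector bundle $E$ over $S^*X$. The map $g\mapsto PM_gP$, taken modulo compact operators, is an extension of $C(X)$. It defines a class $\tau_P$ in the odd $K$-homology group $K_1(X)$.

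We use Poincar\'e duality in the following form \cite{bd} (see also \cite{ss}): the assignment $[E]\mapsto\tau_P$ induces an isomorphism
\begin{equation}\label{e-pd}
K^0(S^*X)/\pi^*K^0(X)\cong K_1(X).
\end{equation}
Let $\CH$ consist of the elements of the range of $P$ with integral zero. Its complement in this range is $P(\cc^N)$, the image of the constants, which is spanned by at most $N$ smooth functions.

\begin{theorem}\label{t-pdo}
The following statements are equivalent.
\begin{enumerate}
\item $\CH$ has an orthonormal wavelet basis.
\item $\tau_P=0$ in $K_1(X)$.
\item $[E]\in\pi^*K^0(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale the metric so that all levels are nonnegative. Then $g\mapsto\widetilde g$ is a unital $*$-homomorphism. After changing $P$ by a smoothing operator of finite rank, we may assume that its range is $\CH$.

Let $P_0$ be the projection onto $L^2_0(X)$. If $T$ is a pseudodifferential operator of order zero, then $P_0TP_0$ has a standard kernel, and both it and its adjoint annihilate constants. Hence it is almost diagonal. In particular, $\CH$ is a Calder\'on--Zygmund subspace. Let $\mathcal C\subset\FA$ be the compact operators. The closure of the operators of order zero, modulo compact operators, is $C(S^*X)$. We thus obtain a $*$-homomorphism $\Phi:C(S^*X)\to\FA/\mathcal C$ which sends the symbol of $T$ to the class of $P_0TP_0$.

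Suppose that (i) holds, with coefficient matrix $V$. Then $g\mapsto V\widetilde gV^*$ is a unital representation of $C(X)$ on $\CH$. By Lemma \ref{l-cpt}, it agrees with $g\mapsto PM_gP$ modulo compact operators. So the extension splits, which is (ii). By \eqref{e-pd}, (ii) implies (iii).

Suppose that (iii) holds. Write $[E]=\pi^*([e_1]-[e_2])$, where $e_1$ and $e_2$ are continuous projection-valued functions on $X$. Applying $\Phi$ and Lemma \ref{l-cpt}, we see that $[P]-[\widetilde e_1]+[\widetilde e_2]$ vanishes in $K_0(\FA/\mathcal C)$. By exactness, it comes from $K_0(\mathcal C)$, which is generated by a coordinate projection of rank one. Diagonalizing each matrix $e_l(x_\lz)$ shows that $\widetilde e_l$ is equivalent to a coordinate projection. Hence $\Ind\CH=0$.

It remains to check nondegeneracy. The sum of the $N$ diagonal components of $P$ has constant principal symbol $r:=\operatorname{rank}E\ge1$. So it differs from $r$ times the identity by a compact operator. Therefore $\sum_{l=1}^N\|P\psi_{(\lz,l)}\|^2\ge1/2$ for all but finitely many $\lz$, and $\CH$ is nondegenerate. Theorem \ref{t-ind}(iii) now gives (i).
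\end{proof}

\begin{remark}
Theorem \ref{t-pdo} applies to sections of Hermitian bundles, by embedding them in trivial bundles.
\begin{enumerate}
\item Let $E_k$ be the symbol bundle of the projection onto the exact $k$-forms. The symbol sequence of the de Rham complex is exact, so $E_0=0$ and $E_k\oplus E_{k+1}\cong\pi^*\bigwedge^kT^*_\cc X$. By induction, every $[E_k]$ lies in $\pi^*K^0(X)$. Thus the exact forms, the coexact forms, and the divergence-free vector fields on $X$ have orthonormal bases made of wavelets and finitely many smooth elements.
\item The nonnegative spectral projection of the Dirac operator on an odd-dimensional spin manifold represents the fundamental class in $K_1(X)$ \cite{bd}. This class is nonzero, so the corresponding subspace has no Riesz wavelet basis.
\item The obstruction can be torsion. Since $K_1(\rr P^2)\cong\zz/2\zz$, there is a pseudodifferential subspace $\CH$ over the projective plane which has no wavelet basis, although $\CH\oplus\CH$ has one.
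\end{enumerate}
\end{remark}

\subsection{Wavelet characterization of subspaces of Besov and Triebel--Lizorkin spaces}

Let $X$ satisfy the standing assumptions of \cite{hwyy}, with $\mu(X)=\infty$ and upper dimension $\omega_0$. Let $\dot A^s_{p,q}$ denote the space $\dot B^s_{p,q}$ or $\dot F^s_{p,q}$ of \cite[Definition 3.1]{hwyy}, and $\dot a^s_{p,q}$ the corresponding sequence space of \cite[Definition 4.1]{hwyy}. Both are taken componentwise. Put
$$p(s,\ez):=\max\left\{\frac{\omega_0}{\omega_0+\ez},\frac{\omega_0}{\omega_0+s+\ez}\right\}.$$

\begin{theorem}\label{t-btl}
Let $\{\Psi_\gz\}_{\gz\in\Gamma}$ be an orthonormal wavelet basis of order $\ez$ of a subspace with projection $P$. Let $|s|<\ez$, $p\in(p(s,\ez),\infty)$, and $q\in(0,\infty)$, with $q>p(s,\ez)$ in the Triebel--Lizorkin case. Then $P$ extends to a bounded idempotent on $\dot A^s_{p,q}$, and $\{\Psi_\gz\}$ is an unconditional basis of its range. Moreover,
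$$\Big\|\sum_{\gz\in\Gamma}t_\gz\Psi_\gz\Big\|_{\dot A^s_{p,q}}\sim\|\{t_\gz\}_{\gz\in\Gamma}\|_{\dot a^s_{p,q}}.$$
\end{theorem}

\begin{proof}
By \cite[Theorems 3.2 and 5.4]{hwyy}, the map $f\mapsto\{\langle f,\psi_\lz\rangle\}$ is an isomorphism of $\dot A^s_{p,q}$ onto $\dot a^s_{p,q}$. Let $r:=1\wedge p$ for Besov spaces, and $r:=1\wedge p\wedge q$ for Triebel--Lizorkin spaces. Our hypotheses allow us to choose $\ez'<\ez$ and $\omega>\omega_0$ such that $\ez'$ exceeds each of
$$s,\qquad\omega(1/r-1),\qquad\omega(1/r-1)-s .$$
Every matrix in $\CA_{\ez'}$ is then almost diagonal in the sense of \cite[Definition 4.2]{hwyy}. It is therefore bounded on $\dot a^s_{p,q}$, by \cite[Theorem 4.3]{hwyy}.

By Lemma \ref{l-mol}(i), this applies to the coefficient matrix $V$ of the basis and to $V^*$. Since $V^*V=\mathbf 1_\Gamma$ and $VV^*=P$, the matrix $V$ is an isomorphism of $\mathbf 1_\Gamma\dot a^s_{p,q}$ onto $P\dot a^s_{p,q}$. The unit vectors form an unconditional basis of the former space, because $p,q<\infty$. The theorem follows.
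\end{proof}

\begin{thebibliography}{99}\small

\bibitem{at} M. F. Atiyah, Bott periodicity and the index of elliptic operators, Quart. J. Math. Oxford 19 (1968), 113--140.

\bibitem{au} P. Auscher, Solution of two problems on wavelets, J. Geom. Anal. 5 (1995), 181--236.

\bibitem{ah} P. Auscher and T. Hyt\"onen, Orthonormal bases of regular wavelets in spaces of homogeneous type, Appl. Comput. Harmon. Anal. 34 (2013), 266--296.

\bibitem{bf} G. Battle and P. Federbush, Divergence-free vector wavelets, Michigan Math. J. 40 (1993), 181--195.

\bibitem{bd} P. Baum and R. G. Douglas, Toeplitz operators and Poincar\'e duality, in: Toeplitz Centennial, Birkh\"auser, Basel, 1982, 137--166.

\bibitem{bw} J. Block and S. Weinberger, Aperiodic tilings, positive scalar curvature, and amenability of spaces, J. Amer. Math. Soc. 5 (1992), 907--918.

\bibitem{bdgw} C. B\"onicke, C. Dell'Aiera, J. Gabe and R. Willett, Dynamic asymptotic dimension and Matui's HK conjecture, Proc. Lond. Math. Soc. 126 (2023), 1182--1253; arXiv:2104.05885.

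\bibitem{bo} J.-B. Bost, Principe d'Oka, $K$-th\'eorie et syst\`emes dynamiques non commutatifs, Invent. Math. 101 (1990), 261--333.

\bibitem{br} L. H. Brandenburg, On identifying the maximal ideals in Banach algebras, J. Math. Anal. Appl. 50 (1975), 489--510.

\bibitem{bnw} J. Brodzki, G. A. Niblo and N. J. Wright, Property A, partial translation structures, and uniform embeddings in groups, J. Lond. Math. Soc. 76 (2007), 479--497; arXiv:math/0603621.

\bibitem{cw} R. R. Coifman and G. Weiss, Extensions of Hardy spaces and their use in analysis, Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem{cu} J. Cuntz, $K$-theory for certain $C^*$-algebras, Ann. of Math. 113 (1981), 181--197.

\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{ghl} J. E. Gilbert, J. A. Hogan and J. D. Lakey, Characterization of Hardy spaces by singular integrals and `divergence-free' wavelets, Pacific J. Math. 193 (2000), 79--105.

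\bibitem{hwyy} Z. He, F. Wang, D. Yang and W. Yuan, Wavelet characterization of Besov and Triebel--Lizorkin spaces on spaces of homogeneous type and its applications, Appl. Comput. Harmon. Anal. 54 (2021), 176--226.

\bibitem{hk} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, Colloq. Math. 126 (2012), 1--33.

\bibitem{ja} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 461--476.

\bibitem{le92} P. G. Lemari\'e-Rieusset, Analyses multi-r\'esolutions non orthogonales, commutation entre projecteurs et d\'erivation et ondelettes vecteurs \`a divergence nulle, Rev. Mat. Iberoam. 8 (1992), 221--237.

\bibitem{le94} P. G. Lemari\'e-Rieusset, Projecteurs invariants, matrices de dilatation, ondelettes et analyses multi-r\'esolutions, Rev. Mat. Iberoam. 10 (1994), 283--347.

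\bibitem{lw} K. Li and R. Willett, Low-dimensional properties of uniform Roe algebras, J. Lond. Math. Soc. 97 (2018), 98--124.

\bibitem{lt} M. Ludewig and G. C. Thiang, Large-scale geometry obstructs localization, J. Math. Phys. 63 (2022), 091902.

\bibitem{mc} Y. Meyer and R. Coifman, Wavelets: Calder\'on--Zygmund and Multilinear Operators, Cambridge University Press, 1997.

\bibitem{pr} J. A. Packer and M. A. Rieffel, Projective multi-resolution analyses for $L^2(\rr^2)$, J. Fourier Anal. Appl. 10 (2004), 439--464.

\bibitem{rll} M. R{\o}rdam, F. Larsen and N. Laustsen, An Introduction to $K$-Theory for $C^*$-Algebras, Cambridge University Press, 2000.

\bibitem{ss} A. Yu. Savin and B. Yu. Sternin, Index defects in the theory of spectral boundary value problems, arXiv:math/0211177.

\bibitem{su} Q. Sun, Wiener's lemma for infinite matrices, Trans. Amer. Math. Soc. 359 (2007), 3099--3123.

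\bibitem{tc} Ph. Tchamitchian, Biorthogonalit\'e et th\'eorie des op\'erateurs, Rev. Mat. Iberoam. 3 (1987), 163--189.

\bibitem{yu} G. Yu, The Novikov conjecture for groups with finite asymptotic dimension, Ann. of Math. 147 (1998), 325--355.

\end{thebibliography}
\end{document}
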